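\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Boson mixing and flavor vacuum in the expanding Universe: equation of state, backreaction and conditions for dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equation of state of the flavor vacuum of any number of mixed bosons in spatially flat Friedmann-Lema\^{\i}tre-Robertson-Walker metrics, and we include its backreaction. For every scale factor, $w=-1$ at the instant at which the flavor vacuum is defined. If the masses are large compared with the Hubble rate $H$, the condensate then relaxes to a gas with $0\le w\le 1/3$, with error bounds uniform in time, and the self-consistent expansion decelerates. Heavy bosons such as neutrino superpartners therefore give no dark energy by this mechanism. In de Sitter space, if the lightest mass satisfies $m_1<3H/2$, then $w$ generically tends to $-\sqrt{1-4m_1^2/9H^2}$, which is below $-1/3$ exactly when $m_1^2<2H^2$. For ultralight bosons with hierarchical masses, we prove that there are self-consistent accelerating solutions in which $w$ stays arbitrarily close to $-1$ for arbitrarily many Hubble times.
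\end{abstract}

\maketitle

\section{Introduction}

The expansion of the Universe is accelerating \cite{SN}, and the origin of the required negative pressure is unknown. The proposed explanations include a cosmological constant, modifications of gravity and new matter fields \cite{Review}. Another proposal attributes it to the vacuum of mixed quantum fields.

In quantum field theory, the rotation from mass fields to flavor fields turns the vacuum into a condensate of pairs, the flavor vacuum \cite{BCRV}. In flat space the bosonic condensate was found to have $w=p/\rho=-1$ \cite{Capolupo}, also in the presence of interactions \cite{Tarantino}. In curved space the fermionic condensate has been studied as a dark matter candidate \cite{CCQ,CCPQ}, and the theory of boson mixing was constructed in Ref.~\cite{CQS}.

The closest earlier work is that of Capolupo and Quaranta \cite{CQ}. They showed that the flavor vacuum of two bosons is a conserved perfect fluid in any spatially flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) metric. On a fixed de Sitter background, in a late time and large mass approximation, they obtained a constant energy density and a ratio $w$ oscillating in $[-1,1]$. They suggested neutrino superpartners as a source of dark energy, and left the backreaction open. To our knowledge, neither a controlled computation of the evolution of $w$ nor a self-consistent solution has been given since.

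Here we provide both, for any number of flavors and any mixing matrix. For heavy and for ultralight fields we compute $\rho$ and $p$ on a general expanding background, with error bounds strong enough to control the coupled Friedmann equation. For heavy fields the result corrects Ref.~\cite{CQ}: the oscillations of $w$ are damped and the density dilutes. For ultralight fields with hierarchical masses, the flavor vacuum does drive an accelerated expansion.

Several ingredients are known in other settings. We reduce the problem to sudden changes of mass, which have been studied in flat and de Sitter space \cite{Quench}. Ultraviolet singularities due to sudden transitions and non-adiabatic initial states are discussed in Refs.~\cite{UV}, and the decay of state-dependent terms in de Sitter space in Refs.~\cite{Attractor}. Dark energy from the inflationary fluctuations of a single ultralight field was proposed in Ref.~\cite{Ringeval}; see also Ref.~\cite{AokiIso}. The redistribution of energy among classical scalars by mixing is studied in Ref.~\cite{DKT}.

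Section II fixes the notation, and Sec.~III gives an exact representation of the flavor vacuum. Section IV treats a general scale factor and Sec.~V the de Sitter modes. Section VI includes the backreaction, and Sec.~VII contains the conclusions. The longer estimates are proved in the appendices.

\section{Klein-Gordon fields in flat FLRW spacetime}

We take $ds^2=dt^2-a^2(t)d\mathbf x^2$, with $a(0)=1$ and $H=\dot a/a\ge0$, and consider $t\geq0$. A dot denotes $d/dt$. There are $N$ charged, minimally coupled fields with masses $0<m_1<\dots<m_N\equiv M$ and
\begin{equation}
\mathcal L=\sqrt{-g}\sum_i\left(g^{\mu\nu}\partial_\mu\phi_i^\dagger\partial_\nu\phi_i-m_i^2\phi_i^\dagger\phi_i\right).
\end{equation}
Reference~\cite{CQ} has an additional factor $1/2$, which does not affect $w$. A mode $f(t)e^{i\mathbf k\cdot\mathbf x}$ of mass $m_i$ obeys
\begin{equation}\label{mode}
\ddot f+3H\dot f+\omega_i^2f=0,\qquad \omega_i^2=\frac{k^2}{a^2}+m_i^2 .
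\end{equation}
Its energy density and its direction-averaged pressure are
\begin{equation}\label{forms}
\rho_i[f]=|\dot f|^2+\omega_i^2|f|^2,\qquad
p_i[f]=|\dot f|^2-\left(\frac{k^2}{3a^2}+m_i^2\right)|f|^2 .
\end{equation}
We have $|p_i[f]|\le\rho_i[f]$, and Eq.~\eqref{mode} gives
\begin{equation}\label{mono}
\frac{d}{dt}\rho_i[f]=-3H\left(\rho_i[f]+p_i[f]\right)\le0 .
\end{equation}
We shall also use
\begin{equation}
\mathcal T(t)=\int_0^t\frac{dt'}{a^2(t')} .
\end{equation}
The letter $c$ denotes a positive constant that depends at most on $N$ and may change from line to line.

\section{Quantization of flavor fields}

\subsection{Mass fields}

The mass vacuum $|0\rangle$ is annihilated by the operators $\hat a$ and $\hat b$ in
\begin{equation}
\phi_j=\int\frac{d^3k}{(2\pi)^{3/2}}\,e^{i\mathbf k\cdot\mathbf x}\left(\hat a_{\mathbf k;j}\,u_j+\hat b^\dagger_{-\mathbf k;j}\,u_j^*\right).
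\end{equation}
Here $u_j(k,t)$ solves Eq.~\eqref{mode} with mass $m_j$, and $ia^3(u_j^*\dot u_j-\dot u_j^*u_j)=1$. We assume that $k^2\rho_j[u_j]$ is integrable over bounded ranges of $k$.

\subsection{The flavor vacuum}

Let $U$ be the unitary mixing matrix. As in Refs.~\cite{CQS,CQ}, the flavor vacuum is $|0_F\rangle=\mathcal G^{-1}|0\rangle$, where $\mathcal G$ rotates the fields and their time derivatives at a fixed reference time. We choose this time to be $t=0$, so that $\mathcal G^{-1}\phi_j\mathcal G=\sum_iU_{ji}\phi_i$ there.

Let $v_{ij}$ be the solution of Eq.~\eqref{mode} with mass $m_i$ and with the initial data of the mode of mass $m_j$:
\begin{equation}
v_{ij}(k,0)=u_j(k,0),\qquad \dot v_{ij}(k,0)=\dot u_j(k,0).
\end{equation}
In particular $v_{ii}=u_i$. The operator $\mathcal G\phi_i\mathcal G^{-1}$ solves the Klein-Gordon equation with mass $m_i$, and its Cauchy data are those of $\sum_jU^*_{ji}\phi_j$. Hence, at all times,
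\begin{equation}
\mathcal G\phi_i\mathcal G^{-1}=\sum_jU_{ji}^*\int\frac{d^3k}{(2\pi)^{3/2}}\,e^{i\mathbf k\cdot\mathbf x}\left(\hat a_{\mathbf k;j}\,v_{ij}+\hat b^\dagger_{-\mathbf k;j}\,v_{ij}^*\right).
\end{equation}
Different values of $j$ are uncorrelated in $|0\rangle$, so
\begin{equation}\label{twopoint}
\langle0_F|\phi_i^\dagger(x)\phi_i(x')|0_F\rangle=\sum_jQ_{ij}\int\frac{d^3k}{(2\pi)^3}\,e^{i\mathbf k\cdot(\mathbf x'-\mathbf x)}v_{ij}(k,t)v_{ij}^*(k,t'),\qquad Q_{ij}=|U_{ji}|^2 .
\end{equation}
The rows and columns of $Q$ sum to one. Equation~\eqref{twopoint} is thus an average over sudden changes of mass $m_j\to m_i$ at $t=0$. Fields that do not mix play no role, and we assume $Q_{ii}<1$ for every $i$.

\section{VEV of the energy-momentum tensor}

\subsection{Energy density and pressure}

Following Ref.~\cite{CQ}, we define
$\mathbb T^{(MIX)}_{\mu\nu}=\langle0_F|T_{\mu\nu}|0_F\rangle-\langle0|T_{\mu\nu}|0\rangle$.
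Since $T_{\mu\nu}$ is a sum of terms bilinear in a single $\phi_i$, Eq.~\eqref{twopoint} determines this tensor. By homogeneity and isotropy it has the perfect fluid form, with
\begin{equation}\label{master}
\rho=\sum_{i,j}Q_{ij}\int_k\left(\rho_i[v_{ij}]-\rho_i[u_i]\right),\qquad
p=\sum_{i,j}Q_{ij}\int_k\left(p_i[v_{ij}]-p_i[u_i]\right),\qquad
\int_k\equiv\int_0^K\frac{k^2dk}{2\pi^2}.
\end{equation}
The cutoff $K$ means that $\mathcal G$ acts on the modes whose physical momentum at $t=0$ is below $K$. By Eq.~\eqref{mono}, $\dot\rho+3H(\rho+p)=0$ holds exactly with such a comoving cutoff (compare Ref.~\cite{ACM}). This is needed for the backreaction. The time-dependent cutoff of Ref.~\cite{CQ} is discussed in Sec.~\ref{compare}.

\subsection{The reference time and the ultraviolet limit}

Because the rows and columns of $Q$ sum to one, $\rho_i[u_i]$ and $p_i[u_i]$ can be replaced in Eq.~\eqref{master} by $\rho_j[u_j]$ and $p_j[u_j]$. At $t=0$ the derivative terms then cancel, and
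\begin{equation}\label{slice}
\rho(0)=-p(0)=\sum_{i,j}Q_{ij}(m_i^2-m_j^2)\int_k|u_j(k,0)|^2 .
\end{equation}
The flat space relation $p=-\rho$ of Refs.~\cite{Capolupo,Tarantino} therefore holds at the reference time for every scale factor and every mass vacuum. One could keep it at all times by redefining the flavor vacuum at each instant. The resulting tensor, however, is not an expectation value in a single state, and it is conserved only if its density happens to be constant.

In a fixed state the situation is different for $t>0$. Let $a$ be smooth, and let $|0\rangle$ be an adiabatic vacuum of order at least four. Appendix~\ref{appUV} shows that, at any fixed $t>0$ and for $K\to\infty$,
\begin{equation}\label{UV}
\rho=\frac{D\ln K}{16\pi^2a^4}+O(1),\qquad p=\frac{D\ln K}{48\pi^2a^4}+O(1),\qquad D=\sum_{i,j}Q_{ij}(m_i^2-m_j^2)^2>0 .
\end{equation}
Removing the cutoff thus gives $w=1/3$ at every $t>0$, even in Minkowski space. From now on $K$ is finite.

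\subsection{Heavy fields}\label{heavy}

For a solution of Eq.~\eqref{mode} with frequency $\omega$, we introduce the bilinears familiar from the theory of particle creation \cite{ZS}:
\begin{equation}\label{IXY}
I=a^3\left(\omega|f|^2+\frac{|\dot f|^2}{\omega}\right),\qquad
X=a^3\left(\omega|f|^2-\frac{|\dot f|^2}{\omega}\right),\qquad
Y=2a^3\,\mathrm{Re}(f^*\dot f).
\end{equation}
For a normalized mode, $I^2-X^2-Y^2=1$. We measure the departure from adiabaticity by
\begin{equation}\label{eps}
\epsilon(t)=\frac1{m_1}\left(H(0)+\int_0^t|\dot H|\,dt'\right)+\max_j\sup_{k\le K}\big(|X[u_j]|+|Y[u_j]|\big)_{t=0}.
\end{equation}
If $H$ does not increase, the first term is at most $2H(0)/m_1$ at all times. The second term vanishes for the instantaneous ground state, and it is $O(H/m_1)$ for the de Sitter modes of Ref.~\cite{CQ} (Appendix~\ref{appHeavy}).

Consider the free gas of particles and antiparticles defined by
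\begin{equation}\label{gas}
n_i(k)=\sum_jQ_{ij}\frac{(\omega_i-\omega_j)^2}{4\omega_i\omega_j}\bigg|_{t=0},\qquad
\rho_g=\frac2{a^3}\sum_i\int_k\omega_i\,n_i,\qquad
p_g=\frac2{a^3}\sum_i\int_k\frac{k^2}{3a^2\omega_i}\,n_i .
\end{equation}
Take $K\ge M$, and set
\begin{equation}
\lambda=\frac K{m_1},\qquad R=1+\max_i\frac1{n_i(K)} .
\end{equation}
These two numbers do not depend on the expansion. In Appendix~\ref{appHeavy} we prove that, whenever $c\,\epsilon(t)\le1$,
\begin{align}
|\rho-\rho_g|&\le cR\,\epsilon\,\rho_g,\label{heavyrho}\\
|p-p_g|&\le cR\,\min\left\{1,\ \lambda^{3/2}\left(\epsilon+\frac1{m_1t}\right)^{1/2}\right\}\rho_g .\label{heavyp}
\end{align}

The gas satisfies $0\le p_g\le\rho_g/3$. For small $\epsilon$, the value $w=-1$ is therefore lost within a time of order $R^2\lambda^3/m_1$, which is independent of $H$. As $a\to\infty$ the gas becomes dust:
\begin{equation}\label{dust}
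\frac{p_g}{\rho_g}\to0,\qquad a^3\rho_g\to2\sum_im_i\int_kn_i .
\end{equation}
The last integral remains finite as $K\to\infty$, because $n_i=O(k^{-4})$.

A weaker statement holds without any small parameter and for every mass vacuum. Appendix~\ref{appHeavy} also shows that
\begin{equation}\label{dilute}
\int_0^\infty|\dot H|\,dt<\infty\quad\text{and}\quad m_1>\tfrac32\lim_{t\to\infty}H
\qquad\Longrightarrow\qquad |\rho|+|p|=O(a^{-3}).
\end{equation}
Section~\ref{late} shows that the factor $3/2$ cannot be lowered.

\section{De Sitter expansion}

\subsection{Mode functions}

For $a=e^{Ht}$ we use, as in Ref.~\cite{CQ}, the Bunch-Davies modes \cite{BD}
\begin{equation}\label{BD}
u_j=\sqrt{\frac{\pi}{4Ha^3}}\;\mathcal H_j\!\left(\frac k{aH}\right),\qquad
\mathcal H_j=e^{-\pi\,\mathrm{Im}\,\nu_j/2}H^{(1)}_{\nu_j},\qquad
\nu_j=\sqrt{\frac94-\frac{m_j^2}{H^2}} .
\end{equation}
The properties of Bessel functions used below can be found in Ref.~\cite{NIST}.

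\subsection{The large mass limit}\label{compare}

For $m_1\gg H$ the results of Sec.~\ref{heavy} apply, and they disagree with Ref.~\cite{CQ}. In that work the Hankel functions are replaced by their small-argument form for all momenta up to $K=a\mathcal P$, with $\mathcal P$ fixed. At the cutoff, however, the argument equals $\mathcal P/H$, which is large at all times. The terms retained there are independent of $k$. To leading order in $H/m_j$ they correspond to the value at $k=0$ of the integrands in Eq.~\eqref{rhopIX} below, whose ratio for two flavors is
\begin{equation}
w_{k=0}=-\frac{m_2\cos2m_2t-m_1\cos2m_1t}{m_2-m_1}.
\end{equation}
For $m_2\gg m_1$ this is the oscillation between $-1$ and $1$ reported in Ref.~\cite{CQ}. In the full integral different momenta oscillate with different phases, and the oscillation is damped according to Eq.~\eqref{heavyp}.

The disagreement is not due to our choice of cutoff. At any given time, Eqs.~\eqref{heavyrho} and \eqref{heavyp} can be applied with $K=a\mathcal P$. Moreover, for imaginary $\nu_j\neq0$, the coefficients in $v_{ij}=\alpha u_i+\beta u_i^*$ are bounded, with $\beta=O(k^{-2})$ at large $k$ (Appendix~\ref{appUV}), and $a^3\rho_i[u_i]$ is bounded for $k\le a\mathcal P$. Equation~\eqref{interf} then gives $|\rho|=O(a^{-3}K)=O(a^{-2})$. The density tends to zero with that cutoff too.

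\subsection{The late time limit for light fields}\label{late}

Let $m_1<3H/2$, so that $\nu\equiv\nu_1\in(0,3/2)$. The other masses are arbitrary. With $y=k/H$ and $\sigma=Ht$, the function $\psi=a^{3/2}f$ obeys
\begin{equation}
\partial_\sigma^2\psi=(\nu_i^2-y^2e^{-2\sigma})\psi .
\end{equation}
The term $y^2e^{-2\sigma}$ has integral at most $K^2/2H^2$. By Gronwall's inequality, $|\psi|+|\partial_\sigma\psi|$ is bounded by a constant times $e^{\mu_i\sigma}$ times its initial value, uniformly for $k\le K$. Here $\mu_1=\nu$, while for $i\ge2$ we can take any $\mu_i$ between $\mathrm{Re}\,\nu_i$ and $\nu$.

All the initial data are $O(y^{-\nu})$, and $y^{2-2\nu}$ is integrable at zero. After multiplying Eq.~\eqref{master} by $a^{3-2\nu}$, we may therefore take $t\to\infty$ under the integral, and only $i=1$ survives. Matching the data at $t=0$ gives
\begin{equation}
v_{1j}=\sqrt{\frac\pi{4Ha^3}}\left[e_jJ_\nu(y/a)+d_jY_\nu(y/a)\right],\qquad
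d_j(y)=\frac{\pi y}2\left(J_\nu\mathcal H_j'-J_\nu'\mathcal H_j\right)(y),
\end{equation}
with $|d_1|=1$. Since $Y_\nu(x)\simeq-\Gamma(\nu)(2/x)^\nu/\pi$ for $x\to0$, the term with $e_j$ drops out. The surviving term satisfies $\dot v_{1j}\simeq-(\frac32-\nu)Hv_{1j}$. Using $m_1^2=(\frac32-\nu)(\frac32+\nu)H^2$ in Eq.~\eqref{forms}, we obtain
\begin{equation}
a^{3-2\nu}\rho\to3\left(\tfrac32-\nu\right)H^2\mathcal A,\qquad
a^{3-2\nu}p\to-2\nu\left(\tfrac32-\nu\right)H^2\mathcal A,
\end{equation}
where
\begin{equation}
\mathcal A=\frac{4^\nu\,\Gamma^2(\nu)H^2}{8\pi^3}\int_0^{K/H}dy\;y^{2-2\nu}\sum_{j\ge2}Q_{1j}\left(|d_j(y)|^2-1\right).
\end{equation}
For $j\ge2$ we have $\mathrm{Re}\,\nu_j<\nu$, so $d_j\to0$ as $y\to0$. The integrand is thus negative near zero, and it is real analytic for $y>0$. Hence $\mathcal A$ vanishes at most at isolated values of $K$. For all other values,
\begin{equation}\label{wlate}
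\lim_{t\to\infty}w=-\frac{2\nu}3=-\sqrt{1-\frac{4m_1^2}{9H^2}} .
\end{equation}

The decay rate $a^{2\nu-3}$ is the one expected for state-dependent terms in de Sitter space \cite{Attractor}. The limit \eqref{wlate} is independent of the cutoff, the mixing matrix and the heavier masses. It lies below $-1/3$ exactly when $m_1^2<2H^2$. This does not yet give dark energy, because $\mathcal A$ can be negative. We next identify a regime in which the density is positive and large.

\subsection{Ultralight fields with hierarchical masses}

Let the data at $t=0$ be those of Eq.~\eqref{BD} for a de Sitter phase with rate $H_*$, where $M\le H_*\le K$. For $t>0$ the expansion is arbitrary. The variance carried by the long wavelengths is
\begin{equation}\label{S}
S_j=\int_0^{H_*}\frac{k^2dk}{2\pi^2}|u_j(k,0)|^2=\frac{3H_*^4}{8\pi^2m_j^2}\left[1+O\!\left(\frac{m_j^2}{H_*^2}\right)\right].
\end{equation}
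Without mixing, the corresponding energy $m_j^2S_j$ is of order $H_*^4$ for every mass \cite{Ringeval}. By Eq.~\eqref{twopoint}, mixing gives part of the variance of a lighter field to a heavier one, and the energy can be much larger.

Let $h_i$ solve
\begin{equation}\label{h}
\ddot h_i+3H\dot h_i+m_i^2h_i=0,\qquad h_i(0)=1,\quad\dot h_i(0)=0 .
\end{equation}
With $B_i=\sum_{j\ne i}Q_{ij}S_j$, define
\begin{equation}
\rho_h=\sum_iB_i(\dot h_i^2+m_i^2h_i^2),\qquad
p_h=\sum_iB_i(\dot h_i^2-m_i^2h_i^2),\qquad
\rho_0=\sum_iB_im_i^2 .
\end{equation}
Equation~\eqref{mono} at $k=0$ gives $|h_i|\le1$ and $\rho_h\le\rho_0$. In Appendix~\ref{appLight} we prove that, for all $t\ge0$,
\begin{equation}\label{light}
|\rho-\rho_h|+|p-p_h|\le c\left(\ell\sqrt{\rho_0}+\ell^2+M^2K^2\right),\qquad \ell=H_*^2(1+H_*\mathcal T).
\end{equation}

As $m_1\to0$, $\rho_0$ grows like $m_1^{-2}$, while the error grows only like $m_1^{-1}$. For example, for two flavors with mixing angle $\theta$ and $m_1\ll m_2\ll H_*$,
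\begin{equation}\label{rho0}
\rho_0\simeq\frac{3H_*^4}{8\pi^2}\,\frac{m_2^2}{m_1^2}\sin^2\theta .
\end{equation}
Since $|p_h|\le\rho_h$, the interval $-1\le w\le1$ proposed in Ref.~\cite{CQ} becomes exact in this limit, at each fixed time and on every expanding background.

\section{Self-consistent expansion}

We now let the flavor vacuum source the metric for $t\ge0$:
\begin{equation}\label{Fried}
H^2=\kappa(\rho_{cl}+\rho),\qquad\kappa=\frac{8\pi G}3,\qquad \rho_{cl}=\frac{\rho_r}{a^4}+\frac{\rho_m}{a^3},\quad\rho_r,\rho_m\ge0 .
\end{equation}
The data of the $u_j$ are given at $t=0$, and we take the positive root for $H$.

Each mode is a fixed linear combination of the two solutions of Eq.~\eqref{mode} with data $(1,0)$ and $(0,1)$. These solutions and their time derivatives are continuous on $0\le k\le K$, and $\rho$ is a bounded quadratic functional of them in the supremum norm. Equations~\eqref{mode} and \eqref{Fried} therefore form an ordinary differential equation in a Banach space, which is locally Lipschitz wherever $\rho_{cl}+\rho>0$. It has a unique local solution. By Eq.~\eqref{mono} the modes and $H$ stay bounded, so the solution continues as long as $\rho_{cl}+\rho$ stays away from zero. Conservation gives the remaining Einstein equations,
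\begin{equation}\label{Ray}
\dot H=-\frac{3\kappa}2(\rho_{cl}+p_{cl}+\rho+p),\qquad
\frac{\ddot a}a=-\frac\kappa2(\rho_{cl}+3p_{cl}+\rho+3p).
\end{equation}

\subsection{Heavy fields: deceleration}

Let $K\geq M$, and assume that $(R\lambda)^3\epsilon(0)$ is below a sufficiently small constant. Consider an interval starting at $t=0$ on which $cR\epsilon\le1/2$, with $c$ as in Eqs.~\eqref{heavyrho} and \eqref{heavyp}. On this interval
\begin{equation}\label{sandwich}
\tfrac12\rho_g\le\rho\le\tfrac32\rho_g,\qquad|p|\le cR\rho,
\end{equation}
so Eq.~\eqref{Ray} gives $|\dot H|\le cRH^2$. Neither $a^3\rho_g$ nor $a^3\rho_{cl}$ increases, and hence $H^2\le3H^2(0)a^{-3}$. It follows that
\begin{equation}
\int_0^t|\dot H|\,dt'\le cR\int_1^{a(t)}H\,\frac{da}a\le cR\,H(0),\qquad\text{so that}\qquad\epsilon(t)\le cR\,\epsilon(0).
\end{equation}
By our assumption, this keeps $cR\epsilon$ below $1/4$. By continuity the interval cannot end, and the solution exists for all $t\ge0$.

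Equations~\eqref{dust} and \eqref{sandwich} show that $a^3H^2$ stays between two positive constants, so $a$ grows like $t^{2/3}$. Equations~\eqref{heavyrho} and \eqref{heavyp} give $\rho+3p>0$, and therefore
\begin{equation}
\ddot a<0\qquad\text{for all}\quad t\ge cR^2\lambda^3/m_1 .
\end{equation}
Before this time the Universe expands by at most $cR^2\lambda^3\epsilon(0)$ e-folds.

For orientation, $m_1=100$ GeV, $m_2=200$ GeV, $\theta=\pi/4$ and $K=246$ GeV give $R\simeq250$ and $\lambda\simeq2.5$. A reference time at the electroweak epoch gives $\epsilon(0)\sim10^{-16}$, so that $(R\lambda)^3\epsilon(0)\sim10^{-8}$. The flavor vacuum of such neutrino superpartners gravitates as ordinary matter.

\subsection{Ultralight fields: acceleration}

Take the data that lead to Eq.~\eqref{light}, and set $H_F^2=\kappa\rho_0$. Define
\begin{equation}
\ell_0=H_*^2\left(2+\ln\frac{H_*}{H_F}\right),\qquad
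\delta=c\left(\frac{\ell_0}{\sqrt{\rho_0}}+\frac{\ell_0^2+M^2K^2}{\rho_0}\right),\qquad
t_F=\frac{H_F}{4M^2},
\end{equation}
with $c$ as in Eq.~\eqref{light}. Assume $H_F\le H_*/2$ and $\delta\le1/4$. We fix $\rho_{cl}(0)$ by requiring $H(0)=H_*$, so that the expansion rate joins continuously to the de Sitter phase. Since $|\rho(0)-\rho_0|\le\rho_0/4$, we have $\kappa\rho_{cl}(0)\ge H_*^2/2$.

Consider an interval starting at $t=0$, contained in $[0,t_F]$, on which $\rho\ge\rho_0/2$. There $H\ge H_F/\sqrt2$ and $H\ge H_*/(\sqrt2a^2)$. Splitting $\mathcal T=\int da/(a^3H)$ at $a^2=H_*/H_F$, we find
\begin{equation}
H_*\mathcal T\le\frac1{\sqrt2}\left(1+\ln\frac{H_*}{H_F}\right).
\end{equation}
Thus $\ell\le\ell_0$, and the error in Eq.~\eqref{light} is at most $\delta\rho_0$. Next, Eq.~\eqref{h} and $|h_i|\le1$ give
\begin{equation}
|\dot h_i|\le\frac{m_i^2}{a^3}\int_0^ta^3dt'\le\frac{\sqrt2\,m_i^2}{3H_F}\le\frac{m_i^2}{2H_F}.
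\end{equation}
Hence $h_i\ge7/8$, and $\rho\ge(\frac{49}{64}-\frac14)\rho_0>\rho_0/2$. By continuity, the solution exists and obeys these bounds on all of $[0,t_F]$. Finally, $\rho_h+p_h=2\sum_iB_i\dot h_i^2\le\rho_0M^2/2H_F^2$. We conclude that
\begin{equation}\label{DE}
\rho>\frac{\rho_0}2,\qquad|1+w|\le\frac{M^2}{H_F^2}+2\delta\qquad\text{for}\quad0\le t\le t_F .
\end{equation}

Suppose that the bound on $|1+w|$ is at most $1/3$. Then $\rho+3p<-\rho_0/2$. The classical component obeys $\dot\rho_{cl}\le-3\sqrt\kappa\,\rho_{cl}^{3/2}$, which gives $\kappa\rho_{cl}\le4/(9t^2)$. It also obeys $\rho_{cl}+3p_{cl}\le2\rho_{cl}$. Equation~\eqref{Ray} now yields
\begin{equation}\label{acc}
\ddot a>0\qquad\text{for}\quad\frac43\le H_Ft\le\frac{H_F^2}{4M^2}.
\end{equation}

Both $M/H_F$ and $\delta$ can be made arbitrarily small. To see this, keep $H_*/H_F$, $K/H_F$ and the ratios $m_j/H_F\ll1$ for $j\geq2$ fixed, adjust $m_1$ so that $\kappa\rho_0=H_F^2$, and let $\kappa H_F^2\to0$. Then $\delta\to0$.

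As an example, take two flavors with $\theta=\pi/4$, $H_*=10^{-8}$ eV, $K=246$ GeV, $m_2=10^{-34}$ eV and $m_2/m_1=3.6\times10^{11}$. Equation~\eqref{rho0} gives $\rho_0\simeq2.5\times10^{-11}\,\mathrm{eV}^4$, the observed dark energy density, and $H_F\simeq1.2\times10^{-33}$ eV. Then $M^2/H_F^2\simeq0.007$, $\delta\sim10^{-9}c$ and $H_Ft_F\simeq35$.

\section{Conclusions}

The energy-momentum tensor of the bosonic flavor vacuum is an average over sudden changes of mass at the reference time. The relation $p=-\rho$ always holds at that time, and the masses decide whether it persists.

For heavy fields it does not. The condensate relaxes to the gas \eqref{gas} and ends as dust, and the self-consistent expansion decelerates. In de Sitter space with $m_1<3H/2$, the generic late time equation of state is Eq.~\eqref{wlate}. For ultralight fields with hierarchical masses, the condensate is a positive source with $w\simeq-1$, and it accelerates the expansion according to Eqs.~\eqref{DE} and \eqref{acc}.

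These results concern free fields and the semiclassical Friedmann equation, with the mass vacuum subtracted as in Ref.~\cite{CQ}. We have not evaluated the constants $c$, and we have not treated the backreaction for masses comparable to the initial Hubble rate. The accelerating solutions require very small masses and a de Sitter phase long enough to establish the variance \eqref{S}, as in Ref.~\cite{Ringeval}. They show that the flavor vacuum can act as dark energy, but they do not predict its magnitude.

\appendix

\section{Ultraviolet asymptotics}\label{appUV}

Let $\tau=\int_0^tdt'/a$, and let a prime denote $d/d\tau$. Up to a constant phase, any normalized mode can be written as $au_j=(2W_j)^{-1/2}\exp(-i\int_0^\tau W_j)$. The only property of the mass vacuum that we use is the adiabatic expansion
\begin{equation}
W_j=k+\frac{V_j}{2k}+\frac{b_j(\tau)}{k^3}+O(k^{-4}),\qquad W_j'=\frac{V_j'}{2k}+O(k^{-3}),\qquad V_j=m_j^2a^2-\frac{a''}a,
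\end{equation}
locally uniformly in $\tau$. It holds in particular for the modes \eqref{BD}.

Write $v_{ij}=\alpha u_i+\beta u_i^*$ and $E_j=W_j'/2W_j$. Matching at $\tau=0$ gives
\begin{equation}
\alpha=\frac{W_i+W_j+i(E_i-E_j)}{2\sqrt{W_iW_j}},\qquad
\beta=\frac{W_i-W_j-i(E_i-E_j)}{2\sqrt{W_iW_j}} .
\end{equation}
Hence $\alpha=1+O(k^{-3})$ and
\begin{equation}
k^2\beta=\frac{m_i^2-m_j^2}4+\frac{A_1}k+\frac{A_2}{k^2}+O(k^{-3}),
\end{equation}
where the $A_n$ denote coefficients independent of $k$. From $|\alpha|^2-|\beta|^2=1$ we obtain
\begin{equation}\label{interf}
\rho_i[v_{ij}]-\rho_i[u_i]=2|\beta|^2\rho_i[u_i]+2\,\mathrm{Re}(\alpha\beta^*\tilde\rho_i),
\end{equation}
and likewise for the pressure. Here $\tilde\rho_i$ and $\tilde p_i$ are given by Eq.~\eqref{forms} with $|\dot f|^2$ and $|f|^2$ replaced by $\dot u_i^2$ and $u_i^2$.

At large $k$, $\rho_i[u_i]=k/a^4+O(1)$ and $p_i[u_i]=k/3a^4+O(1)$. The terms with $|\beta|^2$ therefore give the logarithms in Eq.~\eqref{UV}, up to convergent integrals. For the other terms, the relation $a\dot u_i=-(iW_i+E_i+a'/a)u_i$ gives
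\begin{equation}
\tilde\rho_i=e^{-2ik\tau}\left[A_3+\frac{A_4}k+O(k^{-2})\right],\qquad
\tilde p_i=e^{-2ik\tau}\left[-\frac{2k}{3a^4}+A_5+\frac{A_6}k+O(k^{-2})\right].
\end{equation}
The part of $k^2\alpha\beta^*\tilde p_i$ that grows with $k$ cancels in the sum over $i$ and $j$, because $\sum_{i,j}Q_{ij}(m_i^2-m_j^2)=0$. The remaining integrands have the form $e^{-2ik\tau}(A_7+A_8/k)+O(k^{-2})$. For $\tau\ne0$ their integrals stay bounded as $K\to\infty$. This proves Eq.~\eqref{UV}.

\section{Estimates for heavy fields}\label{appHeavy}

\subsection{A single mode}

For a mode of mass $m\geq m_1$, let
\begin{equation}
\gamma=\frac1{2\omega}\frac{d}{dt}\ln(a^3\omega)=H\left(\frac1\omega+\frac{m^2}{2\omega^3}\right),\qquad s=\sqrt{1-\gamma^2}.
\end{equation}
The factor in parentheses does not decrease in time and is at most $3/2m$. Hence $0\le\gamma\le3\epsilon/2$ and $\int_0^t|\dot\gamma|\,dt'\le3\epsilon$. Equation~\eqref{mode} implies
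\begin{equation}
\dot I=2\omega\gamma X,\qquad\dot X=2\omega(\gamma I+Y),\qquad\dot Y=-2\omega X .
\end{equation}
With $Z=sX+i(Y+\gamma I)$, it follows that
\begin{equation}\label{inv}
\frac d{dt}(I+\gamma Y)=\dot\gamma Y,\qquad\dot Z=-2i\omega sZ+\dot sX+i\dot\gamma I .
\end{equation}
Since $|Y|\le I$, the first equation gives, as long as $\gamma<1$,
\begin{equation}\label{logI}
\left|\frac d{dt}\ln(I+\gamma Y)\right|\le\frac{|\dot\gamma|}{1-\gamma}.
\end{equation}

Under the hypotheses of Eq.~\eqref{dilute}, after some time $t_1$ the function $\gamma$ is bounded away from $1$ and has bounded variation, uniformly in $k$. Then $I(t)/I(t_1)$ is uniformly bounded. Since $\rho_i[f]=\omega I/a^3$ and $\omega$ does not increase, Eq.~\eqref{dilute} follows.

For small $\epsilon$, we integrate Eqs.~\eqref{inv} and \eqref{logI} and use $Z=X+iY+O(\epsilon)I$. The result is
\begin{equation}\label{adiab}
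I(t)=I(0)[1+O(\epsilon)],\qquad (X+iY)(t)=e^{-i\Phi}(X+iY)(0)+O(\epsilon)I(0),\qquad\Phi=2\int_0^t\omega s\,dt',
\end{equation}
with absolute constants. In de Sitter space the same argument can be started at $t\to-\infty$, where $X,Y\to0$ for the modes \eqref{BD}. This shows that $X,Y=O(H/m_1)$ for those modes.

\subsection{Sum over the modes}

By Eq.~\eqref{eps}, at $t=0$ we have $|u_j|^2=[1+O(\epsilon)]/2\omega_j$, $|\dot u_j|^2=\omega_j[1+O(\epsilon)]/2$ and $Y[u_j]=O(\epsilon)$. Put $r_{ij}=\omega_i/\omega_j$ at $t=0$. The initial values for $v_{ij}$ are then
\begin{equation}
I=\tfrac12(r_{ij}+r_{ij}^{-1})[1+O(\epsilon)],\qquad X=\tfrac12(r_{ij}-r_{ij}^{-1})+O(\epsilon)I,\qquad Y=O(\epsilon).
\end{equation}
We have $\sum_jQ_{ij}(r_{ij}+r_{ij}^{-1})/2=1+2n_i$. Let $x_i=\sum_jQ_{ij}(r_{ij}-r_{ij}^{-1})/2$, so that $|x_i|\le1+2n_i$. Define $\Delta I_i=\sum_jQ_{ij}I[v_{ij}]-I[u_i]$, and $\Delta X_i$ in the same way. Equation~\eqref{adiab} gives
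\begin{equation}
\Delta I_i=2n_i+O(\epsilon)(1+n_i),\qquad\Delta X_i=x_i\cos\Phi_i+O(\epsilon)(1+n_i),
\end{equation}
and Eq.~\eqref{master} reads exactly
\begin{equation}\label{rhopIX}
\rho=\frac1{a^3}\sum_i\int_k\omega_i\Delta I_i,\qquad
p=\frac1{a^3}\sum_i\int_k\left[\frac{k^2}{3a^2\omega_i}\Delta I_i-\left(\frac{2\omega_i}3+\frac{m_i^2}{3\omega_i}\right)\Delta X_i\right].
\end{equation}
Each $r_{ij}$ tends monotonically to $1$ as $k$ grows. Thus $n_i$ decreases with $k$, and $1+n_i\le Rn_i$ for $k\le K$. The terms of order $\epsilon$ therefore contribute at most $cR\epsilon\rho_g$, which proves Eq.~\eqref{heavyrho}. The term $x_i\cos\Phi_i$ contributes at most $cR\rho_g$ to $p$, which proves the first bound in Eq.~\eqref{heavyp}.

\subsection{Damping of the oscillations}

For the second bound we may assume $\lambda^3\epsilon\le1$, since otherwise the first bound is the smaller one. We use van der Corput's lemma \cite{Stein}: if $\partial_k^2\Phi\ge\eta>0$ on $[0,K]$, then
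\begin{equation}
\left|\int_0^KFe^{i\Phi}dk\right|\le\frac8{\sqrt\eta}\left(|F(K)|+\int_0^K|\partial_kF|\,dk\right).
\end{equation}

Let $q=k/a\le K$. Since $\omega_i\le\sqrt2K$,
\begin{equation}
\partial_q^2\omega_i=\frac{m_i^2}{\omega_i^3}\ge\frac1{2^{3/2}\lambda^3m_1}.
\end{equation}
The difference $\omega_i-\omega_is=\omega_i\gamma^2/(1+s)$ equals $H^2/m_i$ times a function of $q/m_i$ whose second derivative is bounded, uniformly for small $H/m_i$. Hence $|\partial_q^2(\omega_i-\omega_is)|\le c\epsilon^2/m_1\le c\epsilon/(\lambda^3m_1)$. For small $\epsilon$ we conclude that
\begin{equation}
\partial_k^2\Phi_i=2\int_0^t\partial_q^2(\omega_is)\frac{dt'}{a^2}\ge\frac{\mathcal T}{2^{3/2}\lambda^3m_1}.
\end{equation}

For each $j$, the amplitude in Eq.~\eqref{rhopIX} is proportional to the product of $k^2$, $2\omega_i/3+m_i^2/3\omega_i$ and $r_{ij}-r_{ij}^{-1}$. These factors are monotonic in $k$, and their moduli are bounded by $K^2$, $\omega_i(K,t)$ and $\lambda$, respectively. The lemma thus bounds the oscillatory integral by
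\begin{equation}
c\,K^3\omega_i(K,t)\,\lambda^{3/2}(m_1\mathcal T)^{-1/2}.
\end{equation}
On the other hand, $n_i\ge1/R$ and $\omega_i(k,t)\ge(k/K)\omega_i(K,t)$, so $\int_k\omega_in_i\ge K^3\omega_i(K,t)/(8\pi^2R)$. The oscillatory part of $p$ is therefore at most $cR\lambda^{3/2}(m_1\mathcal T)^{-1/2}\rho_g$. Finally, $H\le\epsilon m_1$ implies $\mathcal T\ge e^{-2}\min\{t,1/(\epsilon m_1)\}$. This completes the proof of Eq.~\eqref{heavyp}.

\section{Estimates for ultralight fields}\label{appLight}

We set $H_*=1$, so that $\sqrt5/2\le\nu_j<3/2$, and write $\|f\|_i=\rho_i[f]^{1/2}$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\big|\rho_i[f]-\rho_i[g]\big|,\ \big|p_i[f]-p_i[g]\big|\ \le\ \|f-g\|_i\left(\|f\|_i+\|g\|_i\right).
\end{equation}
If Eq.~\eqref{mode} has a source $F$ on its right-hand side, the computation leading to Eq.~\eqref{mono} gives
\begin{equation}\label{source}
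\|f\|_i(t)\le\|f\|_i(0)+\int_0^t|F|\,dt' .
\end{equation}

\subsection{Short wavelengths}

Let $1\le k\le K$. The function $P(k,\nu^2)=\frac{\pi k}2H^{(1)}_\nu(k)H^{(2)}_\nu(k)$ is entire in $\nu^2$. Hankel's expansions hold uniformly for bounded complex $\nu$, and they give $|P-1|+|k\partial_kP|\le c/k^2$ for $|\nu^2|\le4$. By Cauchy's estimate, the derivatives of $P$ and $k\partial_kP$ with respect to $\nu^2$ obey the same bound for $5/4\le\nu^2\le9/4$. With $P_j=P(k,\nu_j^2)$, we obtain
\begin{equation}
|P_i-P_j|+k|\partial_k(P_i-P_j)|\le cM^2/k^2 .
\end{equation}
In this range $P$ is positive, continuous and tends to $1$, so it is bounded below by a positive constant.

Constant phases do not affect Eq.~\eqref{master}, and we choose them so that $u_j(k,0)>0$. Then, at $t=0$,
\begin{equation}
u_j=\sqrt{\frac{P_j}{2k}},\qquad\dot u_j=-u_j\left(1+\frac{k\partial_kP_j}{2P_j}+\frac{ik}{P_j}\right).
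\end{equation}
It follows that $\|v_{ij}-u_i\|_i\le cM^2k^{-3/2}$ and $\|v_{ij}\|_i+\|u_i\|_i\le ck^{1/2}$ at $t=0$. By Eq.~\eqref{mono}, these bounds hold at all later times. Equation~\eqref{CS} then bounds the integrands in Eq.~\eqref{master} by $cM^2/k$, so these modes contribute at most $cM^2K^2$.

\subsection{Long wavelengths}

Let $k\le1$, and write $\int_<=\int_0^1k^2dk/2\pi^2$. Put $\zeta_j=\frac32-\nu_j=m_j^2/(\frac32+\nu_j)$. At $t=0$,
\begin{equation}
u_j=\frac{\sqrt\pi}2H^{(1)}_{\nu_j}(k),\qquad
\dot u_j=-\frac{\sqrt\pi}2\left[\zeta_jH^{(1)}_{\nu_j}(k)+kH^{(1)}_{\nu_j-1}(k)\right].
\end{equation}
The small-argument expansions are uniform in our range of $\nu_j$, and they give
\begin{equation}
|u_j|^2=\tfrac12k^{2\zeta_j-3}\left[1+O(\zeta_j)+O(k^2)\right],\qquad|\dot u_j|\le c(\zeta_j+k^2)k^{\zeta_j-3/2}.
\end{equation}
Integration yields Eq.~\eqref{S}, together with
\begin{equation}\label{IR}
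m_j^2S_j\le c,\qquad\int_<\left(|\dot u_j|^2+k^2|u_j|^2\right)_{t=0}\le c .
\end{equation}

The terms with $i=j$ in Eq.~\eqref{master} vanish. In the others, the subtracted parts $\rho_i[u_i]$ and $p_i[u_i]$ contribute at most $c$ at all times, by Eqs.~\eqref{mono} and \eqref{IR}.

It remains to compare $v_{ij}$ with $f_{ij}=u_j(k,0)h_i(t)$ for $i\ne j$. The difference $v_{ij}-f_{ij}$ has initial data $(0,\dot u_j(k,0))$, and it solves Eq.~\eqref{mode} with source $-k^2f_{ij}/a^2$. Since $|h_i|\le1$, Eqs.~\eqref{source} and \eqref{IR} give
\begin{equation}
\|v_{ij}-f_{ij}\|_i\le|\dot u_j(k,0)|+k^2|u_j(k,0)|\,\mathcal T,\qquad
\int_<\|v_{ij}-f_{ij}\|_i^2\le c(1+\mathcal T)^2=c\,\ell^2 .
\end{equation}
The gradient terms of $f_{ij}$ are also bounded by Eq.~\eqref{IR}, so that
\begin{equation}
\Big|\sum_{i\ne j}Q_{ij}\int_<\rho_i[f_{ij}]-\rho_h\Big|+\Big|\sum_{i\ne j}Q_{ij}\int_<p_i[f_{ij}]-p_h\Big|\le c .
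\end{equation}
We now apply Eq.~\eqref{CS}, followed by the Cauchy-Schwarz inequality for the sum and the integral. Since $\rho_h\le\rho_0$, replacing $f_{ij}$ by $v_{ij}$ changes these sums by at most $c\,\ell\,(\sqrt{\rho_0+c}+\ell)$. Adding the short wavelengths, using $\ell\ge1$ and restoring $H_*$, we obtain Eq.~\eqref{light}.

\end{document}
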